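\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1}\par\nopagebreak\noindent\ignorespaces}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title{\bf A short proof of the velocity diagram theorem\\ for discrete reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Al Haj and Monneau described the velocities $c$ of monotone traveling waves for fully nonlinear discrete reaction-diffusion equations with a driving force $\sigma$. The admissible pairs $(\sigma,c)$ form a continuous non-decreasing graph over the bistable range, completed by two vertical half lines at the monostable endpoints. We give a short self-contained proof of the whole theorem, including the existence of bistable waves and the uniqueness of their velocity. The idea is to prescribe the sum $\sigma+c$. One fixed point construction then produces every point of the diagram, and one comparison argument orders these points.

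\section{Introduction}

\subsection{General motivation}

In the overdamped Frenkel-Kontorova chain, particles with positions $X_i(t)$, $i\in\Z$, move in a periodic potential under a constant force $\sigma$, according to
$$\frac{dX_i}{dt}=X_{i+1}-2X_i+X_{i-1}-\beta\cos(2\pi X_i)+\sigma .$$
A traveling wave is a solution $X_i(t)=\phi(i+ct)$ whose profile $\phi$ is bounded and non-decreasing. The equation for the profile is a special case of
\begin{equation}\label{eq}
c\phi'(z)=F(\phi[z])+\sigma,\qquad\mbox{where}\quad \phi[z]:=(\phi(z+r_0),\dots,\phi(z+r_N)).
\end{equation}
Here $N\ge0$, $F:\R^{N+1}\to\R$, and $r_0=0,r_1,\dots,r_N$ are distinct real numbers. The velocity diagram is the set of pairs $(\sigma,c)$ for which a wave exists.

Lattice waves are usually constructed by different methods in the bistable case (see for instance \cite{Z,MP,FZ}) and in the monostable case (see \cite{ZHH,CG}). Al Haj and Monneau \cite{AM} proved that for \eqref{eq} the two cases fit into one diagram; see \cite{AM2} for classical diffusion. At this level of generality the strong maximum principle may fail, and profiles of zero velocity may be discontinuous.

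The proof in \cite{AM}, which is the only one we know of, rests on two earlier papers. From Al Haj, Forcadel and Monneau \cite{AFM} it takes the existence of bistable waves, the uniqueness of their velocity and comparison principles on half lines. From Forcadel, Imbert and Monneau \cite{FIM} it takes Perron's method, the comparison principle for the evolution equation and the theory of hull functions. Separate arguments then give the waves of large velocity, the continuity of $c(\sigma)$, its strict monotonicity, and the rest of the vertical branches.

The proof below uses none of these results. Its only outside tools are the theorems of Schauder, Arzel\`a-Ascoli and Helly. We show that the diagram is a monotone subset of the plane which meets every line $\sigma+c=s$. It is therefore a Lipschitz curve parametrized by $s$. Together with an elementary bound on $c$, this gives at once a wave for each bistable force, the continuity of the velocity, and both vertical branches with their endpoints.

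Several ingredients have earlier sources. Parametrizing a monotone graph by the sum of the coordinates is due to Minty \cite{Mi}. Three ideas come from \cite{AFM} (see also \cite{FGW}): obtaining a wave from periodic profiles of growing period, excluding a long plateau at the unstable state by minimizing $\phi(z+a)-\phi(z-a)$, and using the decrease of $F$ in the diagonal direction near the stable states. The force is treated as an unknown, at fixed velocity, in \cite[Section 5]{AM}, and earlier by Katriel \cite{K}, who applied Schauder's theorem to discrete sine-Gordon rings. Adding a second derivative to a nonlocal wave equation is also a known device \cite{BFRW}; here it makes the approximate profiles $C^2$ and strictly increasing, whatever their velocity. Finally, our comparison argument is a weighted form of the doubling of variables \cite{CIL}.

\subsection{Main results}

We keep the hypotheses of \cite{AM}. Set $E=(1,\dots,1)\in\R^{N+1}$ and $f(\xi)=F(\xi E)$, and let $\theta\in(0,1)$.

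\medskip
\noindent{\bf Assumption (A):}
\begin{description}
\item[\quad Regularity:] $F$ is Lipschitz on $\R^{N+1}$, and $C^1$ near $\xi E$ for each $\xi\in(0,\theta)\cup(\theta,1)$.
\item[\quad Monotonicity:] $F$ is non-decreasing in each of the variables $X_1,\dots,X_N$.
\item[\quad Periodicity:] $F(X+E)=F(X)$ for all $X=(X_0,\dots,X_N)$.
\end{description}
\noindent{\bf Assumption (B):}
\begin{description}
\item[\quad Bistability:] $f'>0$ on $(0,\theta)$ and $f'<0$ on $(\theta,1)$.
\end{description}

Put $\sigma^+=-\min f=-f(0)$ and $\sigma^-=-\max f=-f(\theta)$. The function $f+\sigma$ has zeros exactly when $\sigma\in[\sigma^-,\sigma^+]$. They form the set $\{m_\sigma,b_\sigma\}+\Z$, where $m_\sigma$ is the zero in $[\theta-1,0]$ and $b_\sigma$ is the zero in $[0,\theta]$. The map $\sigma\mapsto m_\sigma$ increases strictly from $\theta-1$ to $0$. For $\sigma=\sigma^\pm$ the zero set reduces to $m_\sigma+\Z$. We study the problem
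\begin{equation}\label{tw}
\left\{\begin{aligned}
&c\phi'(z)=F(\phi[z])+\sigma\quad\mbox{on $\R$, in the viscosity sense},\\
&\phi\mbox{ non-decreasing},\qquad \phi(-\infty)=m_\sigma,\qquad\phi(+\infty)=m_\sigma+1.
\end{aligned}\right.
\end{equation}

\begin{theo}\label{main}{\bf (Velocity diagram; \cite[Theorem 1.1]{AM})}\\
Assume (A) and (B).

\noindent{\bf 1- Bistable case}
\begin{itemize}
\item[(i)] For each $\sigma\in(\sigma^-,\sigma^+)$, problem \eqref{tw} has a solution for exactly one velocity $c=c(\sigma)$.
\item[(ii)] The function $c(\sigma)$ is continuous and non-decreasing, and for some constant $K>0$
$$\frac{dc}{d\sigma}\ge K|c|\quad\mbox{on $(\sigma^-,\sigma^+)$, in the viscosity sense}.$$
It has finite limits $c^\pm$ at $\sigma^\pm$, and either $c^-<c^+$ or $c^-=c^+=0$.
\end{itemize}
\noindent{\bf 2- Monostable cases}
\begin{itemize}
\item[(i)] For $\sigma=\sigma^+$, problem \eqref{tw} has a solution if and only if $c\ge c^+$.
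\item[(ii)] For $\sigma=\sigma^-$, problem \eqref{tw} has a solution if and only if $c\le c^-$.
\end{itemize}
\end{theo}

From now on (A) and (B) are assumed. We write $|X|=\max_i|X_i|$, let $L>0$ be a Lipschitz constant of $F$ for this norm, and set
$$r=\max(1,|r_0|,\dots,|r_N|),\qquad M=\sup\{|F(X)|:\ |X-X_0E|\le1\}.$$
The constant $M$ is finite by periodicity and positive by (B), and $|\sigma^\pm|\le M$. The proof gives the explicit values $K=1/(2M)$ and $|c^\pm|\le eLr$.

\subsection{Organization of the paper}

Section \ref{S2} contains the definition of viscosity solutions and two elementary lemmas. Velocities are bounded and compared in Section \ref{S3}. A wave with any given value of $\sigma+c$ is constructed in Section \ref{S4}. Theorem \ref{main} is deduced in Section \ref{S5}.

\section{Useful results}\label{S2}

We use Schauder's theorem in the following form: a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point. Helly's theorem says that a locally uniformly bounded sequence of non-decreasing functions on $\R$ has a subsequence converging at every point.

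For a non-decreasing $\phi$, the upper and lower semicontinuous envelopes are $\phi^*(z)=\phi(z+)$ and $\phi_*(z)=\phi(z-)$. The following notion is the one used in \cite{AM}.

\begin{defi}\label{visc}{\bf (Viscosity solution)}\\
A non-decreasing $\phi:\R\to\R$ is a viscosity solution of \eqref{eq} if, for every $\chi\in C^1(\R)$,
$$\begin{aligned}
c\chi'(x)&\le F(\phi^*[x])+\sigma&&\mbox{at each local maximum point $x$ of $\phi^*-\chi$},\\
c\chi'(x)&\ge F(\phi_*[x])+\sigma&&\mbox{at each local minimum point $x$ of $\phi_*-\chi$}.
\end{aligned}$$
\end{defi}

\begin{lem}\label{weak}{\bf (Solutions in the sense of distributions)}\\
Let $\phi$ be bounded and non-decreasing, and satisfy \eqref{eq} in the sense of distributions. Then $\phi$ is a viscosity solution, and $\phi(\pm\infty)$ are zeros of $f+\sigma$.
\end{lem}

\begin{pf}{Lemma \ref{weak}}
If $c\ne0$, then $\phi'\in L^\infty$, so the monotone function $\phi$ is Lipschitz. By the equation it is then a $C^1$ solution, hence a viscosity solution. If $c=0$, then $F(\phi[z])+\sigma=0$ almost everywhere. Taking limits from the right and from the left gives $F(\phi^*[z])+\sigma=F(\phi_*[z])+\sigma=0$ for all $z$, so Definition \ref{visc} holds again. Finally, the translates $\phi(\cdot+t)$ converge boundedly to the constants $\phi(\pm\infty)$ as $t\to\pm\infty$, so these constants solve \eqref{eq}.
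\end{pf}

The $C^1$ regularity of $F$ enters only through the next lemma. It will be applied with $h>0$ at the stable zeros, and with $h<0$ at the unstable one.

\begin{lem}\label{contact}{\bf (Values of $F$ at a contact point)}\\
Consider vectors $X,Y\in\R^{N+1}$ such that $h:=X_0-Y_0=\max_i(X_i-Y_i)$.
\begin{itemize}
\item[(i)] We have $F(X)-F(Y)\le L|h|$.
\item[(ii)] Let $\xi\notin\{0,\theta\}+\Z$, and let $\delta>0$ be small enough, depending only on $F$ and $\xi$. If $hf'(\xi)<0$, $|h|\le2\delta$, and at least one of $X,Y$ is within distance $\delta$ of $\xi E$, then $F(X)<F(Y)$.
\end{itemize}
\end{lem}

\begin{pf}{Lemma \ref{contact}}
Since $X_i\le Y_i+h$ with equality for $i=0$, monotonicity gives
$$F(X)\le F(Y+hE)\qquad\mbox{and}\qquad F(X-hE)\le F(Y).$$
This implies (i). For (ii), take $\delta$ so small that $F$ is $C^1$ on the closed ball of radius $3\delta$ around $\xi E$, with $E\cdot\nabla F$ of the sign of $f'(\xi)$ there. Then $F(Y+hE)<F(Y)$ if $|Y-\xi E|\le\delta$, and $F(X)<F(X-hE)$ if $|X-\xi E|\le\delta$.
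\end{pf}

\section{Properties of the velocities}\label{S3}

We denote the velocity diagram by
$$\Gamma=\{(\sigma,c)\in[\sigma^-,\sigma^+]\times\R:\ \mbox{problem \eqref{tw} has a solution}\}.$$

\begin{lem}\label{bound}{\bf (Large velocities occur only at $\sigma^\pm$)}\\
Let $(\sigma,c)\in\Gamma$. If $\sigma<\sigma^+$, then $c\le eLr$. If $\sigma>\sigma^-$, then $c\ge-eLr$.
\end{lem}

\begin{pf}{Lemma \ref{bound}}
Let $\phi$ solve \eqref{tw}. If $\sigma<\sigma^+$, then $\phi(-\infty)<0<\phi(+\infty)$, so $e^{-z/r}\phi^*(z)$ attains a positive maximum at some $x$. With $h=\phi^*(x)>0$, the function $\chi(z)=he^{(z-x)/r}$ lies above $\phi^*$ and touches it at $x$. Since $\sigma<-f(0)$, we get
$$ch/r\le F(\phi^*[x])+\sigma\le F(\chi[x])-f(0)\le eLh.$$
If $\sigma>\sigma^-$, then $\phi(-\infty)<\theta<\phi(+\infty)$, and we maximize $e^{z/r}(\theta-\phi_*(z))$ instead. This gives $\chi(z)=\theta-he^{(x-z)/r}$, with $h>0$, lying below $\phi_*$ and touching it at $x$. Hence $ch/r\ge F(\chi[x])-f(\theta)\ge-eLh$.
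\end{pf}

\begin{pro}\label{comp}{\bf (Comparison of two points of the diagram)}\\
Let $(\sigma_1,c_1),(\sigma_2,c_2)\in\Gamma$ and $K=1/(2M)$.
\begin{itemize}
\item[(a)] If $\sigma_1<\sigma_2$, then $c_2-c_1\ge K\max(0,c_1,-c_2)\,(\sigma_2-\sigma_1)$.
\item[(b)] If $\sigma_1=\sigma_2\in(\sigma^-,\sigma^+)$, then $c_1=c_2$.
\end{itemize}
\end{pro}

\begin{pf}{Proposition \ref{comp}}
We treat both cases together, and in case (b) we label the points so that $c_1\ge c_2$. Let $\phi_1,\phi_2$ be corresponding profiles. Put $u=(\phi_1)^*$, $v=(\phi_2)_*$ and $m_j=m_{\sigma_j}$, so that $m_1\le m_2<m_1+1$. In case (a), let $\delta=m_2-m_1>0$. In case (b), take $\delta$ as in Lemma \ref{contact} (ii) for $\xi=m_1$ and $\xi=m_1+1$; at these points $f'<0$. Choose $R>0$ such that
\begin{equation}\label{tails}
|u[x]-m_1E|\le\delta\quad\mbox{for }x\le-R,\qquad |v[y]-(m_2+1)E|\le\delta\quad\mbox{for }y\ge R.
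\end{equation}

\step{Step 1: a contact point}
Given $\lambda>0$, let $w\in C^1(\R)$ be bounded and non-decreasing, with $w(t)=e^{\lambda t}$ for $t\le2R$. The function
$$\Phi(x,y)=w(y-x)\,(u(x)-v(y))$$
is upper semicontinuous, and it is positive somewhere because $u(+\infty)>v(-\infty)$. On a set $\{\Phi\ge\eta\}$ with $\eta>0$, both factors are bounded below by positive constants. As $m_1\le m_2$, the second factor bounds $x$ from below and $y$ from above. The first factor bounds $y-x$ from below. The set is thus compact, and $\Phi$ attains a maximum $\kappa>0$ at some point $(x,y)$.

Put $X=u[x]$, $Y=v[y]$ and $h=X_0-Y_0>0$. From $\Phi(x+r_i,y+r_i)\le\Phi(x,y)$ we get $h=\max_i(X_i-Y_i)$. Moreover, $v(y)+\kappa/w(y-\cdot)$ touches $u$ from above at $x$, and $u(x)-\kappa/w(\cdot-x)$ touches $v$ from below at $y$. Both test functions have slope $p=h\,(w'/w)(y-x)\ge0$ at the contact point. Therefore
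\begin{equation}\label{two}
c_1p\le F(X)+\sigma_1,\qquad c_2p\ge F(Y)+\sigma_2,
\end{equation}
and by subtraction
\begin{equation}\label{diff}
\sigma_2-\sigma_1\le(c_2-c_1)p+F(X)-F(Y).
\end{equation}

\step{Step 2: proof that $y-x\le2R$}
Otherwise $x<-R$ or $y>R$, and in either case \eqref{tails} gives $0<h\le\delta+m_1-m_2$. In case (a) this is absurd. In case (b), \eqref{tails} and Lemma \ref{contact} (ii) give $F(X)<F(Y)$, which contradicts \eqref{diff} because $c_1\ge c_2$.

\step{Step 3: conclusion}
By Step 2, $p=\lambda h>0$. Then \eqref{diff} and Lemma \ref{contact} (i) give
\begin{equation}\label{key}
0\le\sigma_2-\sigma_1\le(c_2-c_1+L/\lambda)\,p.
\end{equation}
Hence $c_2-c_1+L/\lambda\ge0$ for all $\lambda>0$, that is, $c_2\ge c_1$. This proves (b). For (a), let $\gamma=\max(0,c_1,-c_2)$. By \eqref{two} we have $\gamma p\le2M$. Multiplying \eqref{key} by $\gamma$ yields $\gamma(\sigma_2-\sigma_1)\le2M(c_2-c_1+L/\lambda)$, and we let $\lambda\to+\infty$.
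\end{pf}

\section{Traveling waves with prescribed $\sigma+c$}\label{S4}

We first solve a periodic problem with a small diffusion term.

\begin{lem}\label{per}{\bf (Approximate profiles)}\\
Let $s\in\R$ and $B=|s|+2(M+L)$. For each integer $n\ge2r$, there exist $\sigma_n\in[-B,B]$ and a strictly increasing $\phi_n\in C^2(\R)$ such that
\begin{equation}\label{app}
(s-\sigma_n)\phi_n'(z)=\frac1n\phi_n''(z)+F(\phi_n[z])+\sigma_n,\qquad\phi_n(z+n)=\phi_n(z)+1.
\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{per}}
For $c\in\R$, the operator $u\mapsto-\frac1nu''+cu'+Lu$ has the positive fundamental solution
$$k_c(z)=\frac1D\,e^{n(cz-D|z|)/2},\qquad D=\sqrt{c^2+4L/n}.$$
It depends continuously on $c$ in $L^1(\R)$, and satisfies $\int k_c=1/L$ and $\int|k_c'|=2/D\le\sqrt{n/L}$.

Let $\mathcal C$ be the set of continuous non-decreasing $\phi$ with $\phi(0)=0$ and $\phi(z+n)=\phi(z)+1$. After subtraction of $z/n$, it is a closed convex subset of the unit ball in the space of continuous $n$-periodic functions. For $(\sigma,\phi)\in[-B,B]\times\mathcal C$, define
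$$c=s-\sigma,\qquad g(z)=F(\phi[z])+L\phi(z),\qquad u=k_c*g,\qquad T(\sigma,\phi)=(-Lu(0),\,u-u(0)).$$
Since $F(X)+LX_0$ is non-decreasing in every variable, $g$ is non-decreasing. Also $g(z+n)=g(z)+L$. As $k_c>0$, it follows that $u$ is strictly increasing and that $u-u(0)\in\mathcal C$.

Next write $g(z)=Lz/n+q(z)$, where $|q|\le M+L$. Then
$$u(z)=\frac zn-\frac c{Ln}+(k_c*q)(z).$$
This formula shows that $T$ is continuous and, since $n\ge2$, that
$$|Lu(0)|\le\frac{|s|+B}2+M+L=B,\qquad|u'|\le\frac1n+(M+L)\sqrt{n/L}.$$
So $T$ maps $[-B,B]\times\mathcal C$ into itself, and its image is relatively compact by the Arzel\`a-Ascoli theorem. Schauder's theorem gives a fixed point $(\sigma_n,\phi_n)$. At this point $u=\phi_n-\sigma_n/L$. Since $u$ is a $C^2$ solution of $-\frac1nu''+cu'+Lu=g$, we obtain \eqref{app}.
\end{pf}

\begin{pro}\label{exist}{\bf (The diagram meets every line $\sigma+c=s$)}\\
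For every $s\in\R$, there exists $(\sigma,c)\in\Gamma$ with $\sigma+c=s$.
\end{pro}

\begin{pf}{Proposition \ref{exist}}
Take $(\sigma_n,\phi_n)$ from Lemma \ref{per}. Along a subsequence $\sigma_n\to\sigma$, and we set $c=s-\sigma$.

\step{Step 1: limits at a given level}
Let $\ell\in\R$. The functions $\phi_n(\phi_n^{-1}(\ell)+\cdot)$ equal $\ell$ at $0$ and increase by $1$ on each interval of length $n$. By Helly's theorem, a subsequence converges pointwise to a non-decreasing function $\phi$ with
\begin{equation}\label{osc}
\phi(0)=\ell,\qquad\phi(+\infty)-\phi(-\infty)\le1.
\end{equation}
We call $\phi$ a limit at level $\ell$. By dominated convergence in the weak form of \eqref{app}, it solves \eqref{eq} in the sense of distributions. By Lemma \ref{weak}, it is a viscosity solution and $\phi(\pm\infty)$ are zeros of $f+\sigma$. In particular $\sigma\in[\sigma^-,\sigma^+]$.

Write $m=m_\sigma$ and $b=b_\sigma$. In view of \eqref{osc}, it suffices to find a limit with
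\begin{equation}\label{goal}
\phi(-\infty)\le m\qquad\mbox{and}\qquad\phi(+\infty)\ge m+1.
\end{equation}
If $\sigma=\sigma^\pm$, then $f+\sigma$ has no zero in $(m,m+1)$, and the level $m+\frac12$ works. We may thus assume $\sigma\in(\sigma^-,\sigma^+)$. Then $b$ is the only zero in $(m,m+1)$, and $f'(b)>0$.

\step{Step 2: two levels around $b$}
Take $\delta$ as in Lemma \ref{contact} (ii) for $\xi=b$, with $2\delta<\min(b-m,m+1-b)$. Set
$$x_n=\phi_n^{-1}(b-\delta),\qquad y_n=\phi_n^{-1}(b+\delta),$$
and let $u$ and $v$ be limits at the levels $b-\delta$ and $b+\delta$, along a common subsequence. By Step 1,
$$u(-\infty)\le m,\quad u(+\infty)\ge b,\qquad v(-\infty)\le b,\quad v(+\infty)\ge m+1.$$
We can therefore fix $a>r$ such that both $u$ and $v$ increase by more than $2\delta$ between $r-a$ and $a-r$. Put
$$\psi_n(z)=\phi_n(z+a)-\phi_n(z-a)>0.$$
Since $\phi_n$ is increasing, we have for all large $n$
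\begin{equation}\label{ends}
\psi_n(z)>2\delta\qquad\mbox{if }|z-x_n|\le r\ \mbox{ or }\ |z-y_n|\le r.
\end{equation}

\step{Step 3: proof that $y_n-x_n\le2(a+r)$ for these $n$}
Suppose the contrary. On $[x_n,y_n]$ we have $|\phi_n-b|\le\delta$, so $\psi_n\le2\delta$ at the midpoint. Let $z$ minimize $\psi_n$ over $[x_n,y_n]$. Then $0<\psi_n(z)\le2\delta$, and \eqref{ends} gives $x_n+r<z<y_n-r$. Hence $\psi_n(z+r_i)\ge\psi_n(z)$ for all $i$. In other words, the vectors $X=\phi_n[z-a]$ and $Y=\phi_n[z+a]$ are as in Lemma \ref{contact}, with $h=-\psi_n(z)\in[-2\delta,0)$.

If $z$ lies in the left half of $[x_n,y_n]$, then all the points $z+a+r_i$ belong to $[x_n,y_n]$, so $|Y-bE|\le\delta$. If it lies in the right half, then likewise $|X-bE|\le\delta$. Lemma \ref{contact} (ii) gives $F(X)<F(Y)$. But $\psi_n'(z)=0$ and $\psi_n''(z)\ge0$, so \eqref{app} leads to the contradiction
$$0=(s-\sigma_n)\psi_n'(z)=\frac1n\psi_n''(z)+F(Y)-F(X)>0.$$

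\step{Step 4: conclusion}
Step 3 implies $u(2a+2r)\ge b+\delta$. As $u(+\infty)$ is a zero of $f+\sigma$, it is at least $m+1$. Thus $u$ satisfies \eqref{goal}.
\end{pf}

\section{The diagram as a curve and proof of Theorem \ref{main}}\label{S5}

Only the properties of the set $\Gamma$ obtained above are needed from here on.

\begin{pf}{Theorem \ref{main}}
By Proposition \ref{comp} (a), any two points of $\Gamma$ satisfy $(\sigma_2-\sigma_1)(c_2-c_1)\ge0$, and hence
\begin{equation}\label{minty}
|\sigma_2-\sigma_1|+|c_2-c_1|=|(\sigma_2+c_2)-(\sigma_1+c_1)|.
\end{equation}

\step{Step 1: parametrization of $\Gamma$}
By \eqref{minty} and Proposition \ref{exist}, each line $\sigma+c=s$ meets $\Gamma$ at exactly one point $(S(s),C(s))$, and the functions $S$ and $C$ are non-decreasing and $1$-Lipschitz. Since $S$ is bounded, $C(s)=s-S(s)\to\pm\infty$ as $s\to\pm\infty$. Lemma \ref{bound} then forces $S=\sigma^\pm$ near $\pm\infty$. So there are real numbers $s^-<s^+$ such that
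\begin{equation}\label{levels}
\{S=\sigma^-\}=(-\infty,s^-],\qquad\{S=\sigma^+\}=[s^+,+\infty).
\end{equation}
By Proposition \ref{comp} (b), $S$ is injective on $(s^-,s^+)$. It therefore restricts to an increasing homeomorphism from $[s^-,s^+]$ onto $[\sigma^-,\sigma^+]$, whose inverse we denote by $S^{-1}$.

\step{Step 2: the graph and the vertical branches}
Over $(\sigma^-,\sigma^+)$, the set $\Gamma$ is the graph of $c(\sigma):=C(S^{-1}(\sigma))$, which proves 1 (i). This function is continuous and non-decreasing, with finite limits $c^\pm=s^\pm-\sigma^\pm$ at $\sigma^\pm$. By \eqref{levels}, the rest of $\Gamma$ consists of the half lines
$$\{\sigma^+\}\times[c^+,+\infty)\qquad\mbox{and}\qquad\{\sigma^-\}\times(-\infty,c^-].$$
This proves 2 (i) and 2 (ii).

\step{Step 3: the differential inequality}
Proposition \ref{comp} (a) and the continuity of $c$ give, at every $\sigma\in(\sigma^-,\sigma^+)$, the two-sided bound
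$$\liminf_{\tau\to\sigma}\frac{c(\tau)-c(\sigma)}{\tau-\sigma}\ge K|c(\sigma)|.$$
So any $C^1$ function touching $c$ at $\sigma$, from below or from above, has slope at least $K|c(\sigma)|$ there. This is the required viscosity inequality. Finally, if $c^-=c^+$, then $c$ is constant, and the same bound shows that this constant is $0$. All of 1 (ii) is now proved.
\end{pf}

\end{document}
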